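\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\tb}{\bar\theta}
\newcommand{\hp}{\widehat\phi}
\newcommand{\hc}{{\rm h.c.}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\bf Removal of the Tachyons and the Ghosts from the Fermionic and
Bosonic Sectors of the Quadratic ZX Action for the Exotic Model\par}
\vspace{.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper solves the tachyon problem for the quadratic `ZX action' of
Dixon's Exotic Model (the `XM'), with real couplings. Dixon's paper E8
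removed the fermionic tachyons by five constraints on twelve parameters.
That solution needs counterterms and equal masses, and it leaves open the
bosons and the consistency with supersymmetry.

We find all the parameters for which the massive fermions have neither
tachyons nor ghosts. One constraint, with some inequalities, is enough. It
leaves eleven parameters and two independent Dirac masses, and it needs no
counterterms. The solution of E8 is not among these: it always has a state
of negative norm.

We then write the whole ZX action in superspace. When the action is
supersymmetric, the same conditions remove the tachyons and the ghosts from
the bosons too. This proves the conjecture of E8 for the ZX sector. The
spectrum consists of two complete massive vector multiplets. In fact the
bosonic and fermionic masses agree whether or not the constraint holds, so
the expected tree level splitting of the supermultiplets does not occur.
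\end{abstract}

\tableofcontents

\section{Introduction}

The XM was proposed by Dixon in E6 \cite{E6}, and its quadratic action was
collected in E7 \cite{E7}. That action has higher derivatives. E7 asked
whether its parameters can be chosen so that there are no tachyons, and E8
\cite{E8} gave a first answer for the fermions. Here we answer the question
for the fermions and the bosons together, and we also require that all the
states have positive norm.

\subsection{Brief Description of the ZX Sector}

The XM couples the Supersymmetric Standard Model to a Chiral Dotted Spinor
Superfield (a `CDSS'), whose components are two spinors $\phi,\chi$ and a
complex vector $X$. After gauge symmetry breaking, the CDSS mixes with the
$Z$ multiplet, whose spinor is $\lambda$, and with one neutral Higgs
multiplet, whose spinor is $\psi$. These three multiplets form the ZX
sector. The coupling adds new terms to the supersymmetry (`SUSY')
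transformations of the Higgs multiplet. For that reason E6, E7 and E8
expect the masses within the supermultiplets to split.

\subsection{The Tachyon Problem: what was known and what was conjectured}

In E7 the $\Box^2$ terms of the free CDSS were cancelled by tuning the
ratio of its two kinetic terms. In E8 a computer calculation gave five
constraints which bring all the fermion propagators of the coupled theory
to the `normal form' ${\rm const}/(\Box-m^2)$, apart from their spinor
structure. Several questions remained:
\begin{itemize}
\item Why do the five constraints work, and what other solutions are there?
\item Are equal masses and counterterms really necessary, as E8 states?
\item Can the residues have the right signs?
\item Can the bosonic tachyons be removed, as E8 conjectures, and can this
be done consistently with SUSY?
\item Does the $Z$ boson then get a mass different from those of its
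partners?
\end{itemize}
The later paper E5 \cite{E5} still lists the elimination of the tachyons as
unfinished, and we know of no subsequent solution. We answer these five
questions below. None of the calculations needs a computer.

\subsection{Other Earlier Work that is Used Here}

The test for ghosts by the residues in each spin sector is standard; see
for example \cite{LHL}. Degeneracy conditions that remove fermionic ghosts
are studied, in other models, in \cite{KSY}. Our Lemma \ref{count} is a
simple case of the theory of sign characteristics of Hermitian matrix
polynomials \cite{GLR,MNTX}. It has long been known that a CDSS can
describe a variant vector multiplet \cite{GGRS}, and a formulation with a
complex linear superfield is given in \cite{ADM}. A free massive action of
superspin one half was built from the CDSS in \cite{D15}. What is new here
is the classification for the coupled ZX action, the identification of its
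modified SUSY with ordinary SUSY, and the resulting spectrum.

\section{Solution of the Tachyon and Ghost Problem for the ZX Sector: the
results of this paper}

\subsection{The fermionic action and its parameters}

We use the conventions of \cite{WB}, so that $\Box=-\pa_0^2+\pa_i^2$, as in
E8. Let $\xi$ and $\rho$ be the undotted conjugates of $\phi$ and $\chi$,
and put $\ell=(\psi,\xi)^T$ and $r=(\lambda,\rho)^T$. After constant phases
are absorbed in the fields, the fermionic action in section 7 of E7,
including its counterterms, is
\be
\cL_F=-i\,\bar\ell^{\,T}A(\Box)\,\bar\sigma^m\pa_m\ell
-i\,r^TB\,\sigma^m\pa_m\bar r-\big(\ell^TM(\Box)\,r+\hc\big),
\label{LF}
\ee
\be
A(s)=\begin{pmatrix}z&c\\c&d+k_1s\end{pmatrix},\qquad
B=\begin{pmatrix}k_4&k_6\\k_6&k_2\end{pmatrix},\qquad
M(s)=\begin{pmatrix}u^T\\(w+sk)^T\end{pmatrix}.
\ee
Here $u,w,k$ are real columns with two entries, so there are thirteen real
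parameters. The twelve parameters of E8 correspond to
\be
\begin{gathered}
z=-k_5,\qquad c=m_4,\qquad d=k_5m_2^2,\\
u=k_5\binom{m_1/2}{m_2},\qquad
w=\binom{m_5^2-k_5m_1m_2/2}{m_3^2},\qquad k=\binom{k_7}{k_3}.
\end{gathered}
\label{dict}
\ee
The text of E8 prints its determinant but not its Lagrangian. We obtained
(\ref{dict}) by matching that determinant term by term (section
\ref{densec}), and it is checked again in subsection \ref{E8sec}. The
overall sign is chosen so that $k_4>0$ is the usual gaugino kinetic term.
We allow $m_3^2$ and $m_5^2$ to have either sign.

We write $M_0=M(0)$ and assume throughout that $\det M_0\ne0$. This says
that there are no massless fermions. The formulae of E8 need it too.

\subsection{What must be removed}

For plane waves $e^{-iEt}$ at rest we have $\Box=s=E^2$, and both
$-i\sigma^m\pa_m$ and $-i\bar\sigma^m\pa_m$ become $E$. For each of the two
spin components, (\ref{LF}) is then $\Psi^\dagger H\Psi$, where
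$\Psi=(\ell,\bar r)$ and
\be
H(E)=\begin{pmatrix}EA(s)&-M(s)\\-M(s)^T&EB\end{pmatrix},\qquad
\det H(E)=\cD(s)=\sum_{j=0}^3\cD_js^j .
\label{H}
\ee
Each bosonic spin sector has a Hermitian kinetic matrix too. Its sign is
such that an ordinary scalar gives $s-m^2$.

Let $K(E)$ be any of these matrices, with $\det K(E)=p(E^2)$ and
$p(0)\ne0$. By Lorentz invariance the determinant of the full kinetic
operator depends only on $s$, so the rest frame shows all of its zeros.
\begin{enumerate}
\item $K$ is {\em tachyon free} if every root of $p$ is real and positive.
\item $K$ is {\em healthy} if it is tachyon free and if, at each positive
zero of $\det K$, the propagator $K^{-1}$ has a simple pole with a positive
semidefinite residue.
\end{enumerate}
By a {\em ghost} we mean a multiple pole or a negative eigenvalue of a
residue. The poles at negative $E$ give no new conditions, because
$K(-E)=K(E)^T$ for the bosons, and $H(-E)=-\Gamma H(E)\Gamma$ with
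$\Gamma={\rm diag}(1,1,-1,-1)$.

\subsection{The result for the fermions}

When $B$ is invertible, define
\be
\widetilde A=\begin{pmatrix}z&c-u^TB^{-1}k\\
c-u^TB^{-1}k&d-2w^TB^{-1}k\end{pmatrix}.
\ee

\begin{theorem}\label{T1}
The healthy actions of the form (\ref{LF}) are classified as follows.
\begin{enumerate}
\item[(a)] If $\cD$ has degree three, the action is not healthy.
\item[(b)] The action is healthy, with $\cD$ of degree two, if and only if
$B$ and $\widetilde A$ are positive definite and
\be
\boxed{\;k_1(k_2k_4-k_6^2)=k_2k_7^2-2k_3k_6k_7+k_4k_3^2\;}
\label{rule}
\ee
In that case a local change of fields, with a local inverse, turns
(\ref{LF}) into the action of two ordinary Dirac fields. Their squared
masses are the eigenvalues of $\widetilde A^{-1}M_0B^{-1}M_0^T$.
\item[(c)] If $\cD$ has degree one, the action is healthy if and only if
$\cD_1<0$ and $\tr\adj H(m)<0$, where $m=\sqrt{-\cD_0/\cD_1}$. It then
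describes one Dirac particle. If $\cD$ is constant, nothing propagates.
\end{enumerate}
\end{theorem}

Here $\adj$ is the adjugate matrix. Equation (\ref{rule}) fixes $k_1$, and
the other conditions in (b) are open. They can be met, as subsection
\ref{example} shows. So eleven of the twelve parameters remain free,
compared with seven in E8.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(a)] Whenever the solution of E8 has $m^2>0$, it describes three
Dirac particles of mass $m$, and their norms have signs $(+,+,-)$ or
$(+,-,-)$. So it has a ghost for either overall sign of the action.
\item[(b)] If a healthy action (\ref{LF}) has all its propagators in normal
form, then $k_1=k_3=k_7=0$, so that it has no higher derivatives at all.
\item[(c)] Absence of tachyons alone needs no equation among the
parameters. It holds, with three different masses, on a nonempty open set
of the twelve parameters.
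\end{enumerate}
\end{theorem}

\subsection{The result for the bosons and for SUSY}

Consider the eight parameter family
\be
k_1=k_2,\qquad k_7=-k_6,\qquad m_4=m_5=0 .
\label{locus}
\ee
The action without counterterms is the case $k_6=0$. Define
\be
a=-\tfrac12m_1,\qquad b=-m_2,\qquad \gamma=\tfrac12(k_2+k_3),\qquad
\mu=\tfrac12(m_3^2+k_5m_2^2),
\label{abs}
\ee
and, with $n=(a,b)^T$ and $e=(0,1)^T$,
\be
h(s)=\mu+\gamma s,\qquad T(s)=sB-z\,nn^T-h(s)\,ee^T .
\label{T}
\ee
On this family $\det M_0=2za\mu$, so $z$, $a$ and $\mu$ are not zero.

\begin{theorem}\label{T3}
When (\ref{locus}) holds, $\cL_F$ is the fermionic part of exactly one
gauge invariant quadratic action that is invariant under the modified SUSY
transformations (\ref{susy}) of the ZX sector. In unitary gauge this action
has the following properties.
\begin{enumerate}
\item[(a)] The determinants for spin $0$, spin $\frac12$ and spin $1$ are
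all nonzero constant multiples of $h(s)\det T(s)$. So the three sectors
have the same masses, with the same multiplicities.
\item[(b)] If one of the three sectors is healthy, then all three are.
\item[(c)] They are healthy, with $\cD$ of degree two, if and only if
$z>0$, $B$ is positive definite, and one of the following holds:
\be
{\rm (I)}\quad\gamma=0,\ \ \mu>0;\qquad\qquad
{\rm (II)}\quad\gamma=\frac{\det B}{k_4},\ \ \mu<-zb'^2 ,
\ee
where $b'=b-ak_6/k_4$. In case (I) the squared masses are the roots of
\be
(\det B)\,s^2-\big[k_4\mu+z(k_2a^2-2k_6ab+k_4b^2)\big]s+za^2\mu=0 .
\label{massI}
\ee
In case (II) they are
\be
-\frac{k_4\mu}{\det B}\qquad\text{and}\qquad
\frac{za^2\mu}{k_4(\mu+zb'^2)} .
\label{massII}
\ee
Each of the two masses belongs to one vector, one Dirac fermion and one
real scalar, all of positive norm.
\end{enumerate}
\end{theorem}

For $k_6=0$ the two cases are $k_3=-k_2$ and $k_3=k_2$. So the tuning that
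E7 found for the free CDSS also works in the coupled theory.

\subsection{An example without counterterms}\label{example}

In any unit of mass, take
\be
k_1=k_2=k_4=1,\quad k_3=k_5=-1,\quad k_6=k_7=0,\quad
(m_1,\dots,m_5)=(2,1,2,0,0).
\label{ex}
\ee
The denominator printed in E8 becomes
\be
-24\,\Box^2+84\,\Box-36=-12\,(2\Box-1)(\Box-3).
\ee
Equation (\ref{rule}) holds, $B$ is the unit matrix, and
$\widetilde A=\left(\begin{smallmatrix}1&-1\\-1&7\end{smallmatrix}\right)$
is positive definite. This is also case (I) of Theorem \ref{T3}, with
$z=1$, $a=b=-1$ and $\mu=\frac32$. So there are two healthy vector
multiplets, with squared masses $\frac12$ and $3$.

Any other pair $0<s_1<s_2$ can be obtained with the same $B$, $z$ and
$\gamma$. Choose $a^2$ strictly between $s_1$ and $s_2$, and put
$\mu=s_1s_2/a^2$ and $b^2=(a^2-s_1)(s_2-a^2)/a^2$ in (\ref{massI}).

\section{The Denominator in a Short Form}\label{densec}

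For two columns put $x\wedge y=x_1y_2-x_2y_1$ and
\be
\langle x,y\rangle=x^T(\adj B)\,y=k_2x_1y_1+k_4x_2y_2-k_6(x_1y_2+x_2y_1).
\ee
For invertible $B$, the Schur complement in (\ref{H}) gives
$\cD=\det B\,\det(sA-MB^{-1}M^T)$. With $v=w+sk$ this is
\be
\cD=s^2\det A\det B
-s\big[(d+k_1s)\langle u,u\rangle-2c\langle u,v\rangle
+z\langle v,v\rangle\big]+(u\wedge v)^2 ,
\label{den}
\ee
and by continuity (\ref{den}) holds for every $B$. The coefficients are
\begin{align}
\cD_3&=z\,\big(k_1\det B-\langle k,k\rangle\big),\label{D3}\\
\cD_2&=(zd-c^2)\det B-k_1\langle u,u\rangle+2c\langle u,k\rangle
-2z\langle w,k\rangle+(u\wedge k)^2,\\
\cD_1&=-d\langle u,u\rangle+2c\langle u,w\rangle-z\langle w,w\rangle
+2(u\wedge w)(u\wedge k),\\
\cD_0&=(u\wedge w)^2=(\det M_0)^2 .
\end{align}
With (\ref{dict}) we have
\be
u\wedge w=\tfrac12k_5(k_5m_1m_2^2+m_1m_3^2-2m_2m_5^2),\qquad
u\wedge k=\tfrac12k_5(k_3m_1-2k_7m_2).
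\ee
Substitution shows that $-4\cD(\Box)$ is exactly the fifty term `Initial
Denominator' of E8. (We ignore a stray letter $T$ in the printed formula.)

\section{A Counting Test for Tachyons and Ghosts}

\begin{lemma}\label{count}
Let $K(E)$ be a matrix polynomial, Hermitian for real $E$, with
$\det K(E)=p(E^2)$ and $p(0)\ne0$. Let $\nu(E)$ be its number of positive
eigenvalues, and let $\nu(\infty)$ be the value for large positive $E$.
Then $K$ is healthy if and only if
\be
\nu(\infty)-\nu(0)=\deg p .
\ee
\end{lemma}

\begin{proof}
The number $\nu$ can change only at a zero of $\det K$. Let $E_0>0$ be such
a zero. By Rellich's theorem \cite{Kato}, near $E_0$ we can write
$K=U\,{\rm diag}(\kappa_i)\,U^{-1}$, where $U(E)$ is analytic and unitary
and the $\kappa_i(E)$ are real analytic. The orders of the zeros of the
$\kappa_i$ at $E_0$ add up to the multiplicity of $E_0^2$ as a root of $p$.

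As $E$ increases through $E_0$, each vanishing $\kappa_i$ changes $\nu$ by
$1$, $0$ or $-1$. So the change of $\nu$ is at most that multiplicity.
Equality holds exactly when every vanishing $\kappa_i$ has a simple zero
with positive slope. Since $K^{-1}=U\,{\rm diag}(1/\kappa_i)\,U^{-1}$, this
is exactly the condition for a simple pole with a positive semidefinite
residue.

Now sum over $E_0>0$. The sum of the multiplicities is at most $\deg p$,
with equality exactly when all the roots of $p$ are real and positive.
\end{proof}

\section{The Fermions: Proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{All the healthy actions}

The eigenvalues of $H(0)$ are plus and minus the singular values of $M_0$,
so $\nu(0)=2$. By Lemma \ref{count}, the action is healthy if and only if
\be
\nu(\infty)=2+\deg\cD .
\label{test}
\ee
Since $H$ has only four eigenvalues, Theorem \ref{T1}(a) follows.

For (b), suppose that the action is healthy and that $\deg\cD=2$. By
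(\ref{test}), $H(E)$ is positive definite for large $E$. So its diagonal
blocks are too, and hence $z>0$ and $B$ is positive definite. By
(\ref{D3}), the equation $\cD_3=0$ now says that $k_1=k^TB^{-1}k$, which is
(\ref{rule}). Make the change of fields
\be
\bar r=\bar r'+B^{-1}k\,(-i\bar\sigma^m\pa_m\xi).
\label{shift}
\ee
It is local, it has a local inverse, and its determinant is one. At rest it
reads $\bar r=\bar r'+EB^{-1}k\,\xi$. The terms $s\,\xi^\dagger k^T\bar r'$
from the kinetic term of $r$ and from $M(s)$ cancel. The coefficient of
$E^3|\xi|^2$ becomes $k_1-k^TB^{-1}k=0$. The remaining new terms are
$-E\,\ell^\dagger M_0B^{-1}k\,\xi+\hc$, and they change $A(0)$ into
$\widetilde A$. So the new kinetic matrix is
\be
H'(E)=\begin{pmatrix}E\widetilde A&-M_0\\-M_0^T&EB\end{pmatrix}.
\label{Hprime}
\ee
It is positive definite for large $E$, and
$\det\widetilde A\det B=\cD_2\ne0$. Therefore $\widetilde A$ is positive
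definite.

Conversely, the conditions in (b) give (\ref{Hprime}), with $\deg\cD=2$ and
$\nu(\infty)=4$, so (\ref{test}) holds. Constant changes of $\ell$ and $r'$
then make both kinetic matrices equal to the unit matrix, and diagonalize
the mass matrix $\widetilde A^{-1/2}M_0B^{-1/2}$. Its singular values are
the masses stated in (b).

For (c), the only root of $\cD$ is positive exactly when $\cD_1<0$, since
$\cD_0>0$. The zero of $\det H$ at $E=m$ is then simple. So the residue is
$\adj H(m)/(2m\cD_1)$, which is symmetric and of rank one. Such a matrix is
positive semidefinite exactly when its trace is positive. This completes
the proof of Theorem \ref{T1}.\qed

\subsection{Why the five constraints of E8 work, and why they leave a ghost}
\label{E8sec}

The solution of E8 has $m^2=-k_5m_1m_2/(2k_6)$. With this value and
(\ref{dict}), its `firstrule' and `secondrule' become
\be
B=\frac{uu^T}{zm^2},\qquad w+m^2k=\frac cz\,u,\qquad
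d+m^2k_1=\frac{c^2}{z}.
\label{five}
\ee
Indeed, the first equation gives $k_2=2k_6m_2/m_1$ and $k_4=k_6m_1/(2m_2)$.
The other two give
\be
m_4=\frac{k_3k_5m_1}{2k_6}-\frac{m_3^2}{m_2},\quad
k_7=-k_6+\frac{k_6(m_1m_4+2m_5^2)}{k_5m_1m_2},\quad
k_1=k_2+\frac{2k_6m_4^2}{k_5^2m_1m_2},
\label{second}
\ee
which are the expressions of E8 once $m_4$ is substituted.

For $m^2>0$, equations (\ref{five}) say precisely that $H(m)$ has rank one:
\be
H(m)=mz\,yy^T,\qquad y^T=\Big(1,\ \frac cz,\ -\frac{u^T}{mz}\Big).
\ee
The first of them gives $\det B=0$ and
$\langle x,x'\rangle=(u\wedge x)(u\wedge x')/(zm^2)$. So (\ref{den})
reduces to $(1-s/m^2)(u\wedge v)^2$. By the second, the linear function
$u\wedge v$ vanishes at $s=m^2$. Hence
\be
\cD(s)=\cD_0\,(1-s/m^2)^3 .
\ee
Three eigenvalues of $H$ vanish at $E=m$, and the determinant has a zero of
order three there. So each of them has a simple zero. The pole of $H^{-1}$
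is therefore simple, and its residue has rank three. Every cofactor of $H$
has degree at most five in $E$, while $\det H$ has degree six. So $H^{-1}$
is just the sum of its two poles at $E=\pm m$. This is the normal form
found in E8.

For $E>m$ we have $\det H<0$, so $\nu(\infty)$ is $1$ or $3$. Since
$\nu(0)=2$, the signs of the three slopes at $E=m$ add up to $-1$ or $+1$.
These are the signs of the nonzero eigenvalues of the residue, and so
Theorem \ref{T2}(a) is proved.

\subsection{Normal form is too strong, and absence of tachyons is too weak}

Suppose that the action is healthy and that its propagators have normal
form. Then $H^{-1}$ vanishes as $E\to\infty$, so
$H^{-1}=\sum_jP_j/(E-E_j)$, where each $P_j$ is positive semidefinite. A
null vector of $P=\sum_jP_j$ would be a null vector of every $P_j$, and so
of $H^{-1}$. That is impossible, so $P$ is invertible. From
$H^{-1}=P/E+O(E^{-2})$ we get $H=EP^{-1}+O(1)$. The terms in $E^2$ and
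$E^3$ are therefore absent from (\ref{H}). This proves Theorem
\ref{T2}(b).

For (c), change $k_1$ to $1-t$ in the example (\ref{ex}). Then
\be
\cD=-ts^3+(6+2t)s^2-21s+9 .
\ee
For small $t>0$ there are simple real roots near $\frac12$ and $3$. The
product of the three roots is $9/t$, so the third is large and positive.
Three simple positive roots persist under every small real change of the
twelve parameters. This completes the proof of Theorem \ref{T2}.\qed

\section{The Parameters, SUSY and the ZX Action in Superspace}

\subsection{The modified SUSY is ordinary SUSY}

Let $\Phi$ be the chiral Higgs superfield, $V$ the real superfield of the
$Z$ multiplet, and $\hp^{\dot\alpha}$ the CDSS. The gauge transformations
are $V\to V+\Lambda+\bar\Lambda$ and $\Phi\to\Phi-a\Lambda$, with $\Lambda$
chiral. Let $\cQ=\epsilon Q+\bar\epsilon\bar Q$ be the usual differential
operator on superspace. The SUSY transformations of the ZX sector are
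\be
\delta V=\cQ V,\qquad\delta\hp=\cQ\hp,\qquad
\delta\Phi=\cQ\Phi+b\,\bar\epsilon\hp .
\label{susy}
\ee
The last term adds $\phi$, $X$ and $\chi$, each contracted with
$\bar\epsilon$ and all with one coefficient, to the variations of the
scalar, the spinor and the auxiliary field of $\Phi$. These are the
`exotic' terms in section 4 of E7, where the coefficient is called $g_xm_2$
and $V$ is in Wess--Zumino gauge.

Define
\be
\Sigma=\tb\hp,\qquad Y=\Sigma+\bar\Sigma,\qquad\Omega=\Phi+b\Sigma .
\ee

\begin{lemma}\label{ordinary}
Under (\ref{susy}) we have $\delta\Omega=\cQ\Omega$ and
$\delta Y=\cQ Y-(\bar\epsilon\hp+\hc)$. The transformations (\ref{susy})
obey the ordinary $N=1$ algebra.
\end{lemma}

\begin{proof}
The operator $\cQ$ is a derivation, and $\cQ\tb=\bar\epsilon$. So
$\delta\Sigma=\tb\,\cQ\hp=\cQ\Sigma-\bar\epsilon\hp$, which gives both
formulae. Thus $V$, $\hp$ and $\Omega$ transform as ordinary superfields.
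Every field of the sector is a component of one of them, since $\Phi$ is
$\Omega$ at $\tb=0$ with $y=x+i\theta\sigma\tb$ held fixed.
\end{proof}

Note that $\bar D^2\Omega=0$. So the effect of the exotic terms is to join
the Higgs multiplet and the CDSS into one complex linear superfield.

\subsection{The invariant action}

Let $W^1_\alpha$ and $W^2_\alpha$ be the field strengths
$-\frac14\bar D^2D_\alpha$ of $V$ and of $Y$, and let
$\cU=\Omega+\bar\Omega+aV$. We take
\be
\cL=z\,[\,\cU^2\,]_D+\Big(\tfrac14B_{ij}[W^iW^j]_F
-[\,\hp\,h(\Box)\,\hp\,]_F+\hc\Big).
\label{super}
\ee
This is gauge invariant. By Lemma \ref{ordinary}, $\cU$ is an ordinary real
superfield. The extra term in $\delta Y$ is chiral plus antichiral, so it
drops out of $W^2_\alpha$. Hence the action is invariant under
(\ref{susy}).

To find its components, write a general real superfield as in \cite{WB}:
\be
\begin{split}
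\cV={}&C+i\theta\zeta-i\tb\bar\zeta+\theta\theta F+\tb\tb\bar F
-\theta\sigma^m\tb\,v_m
+i\theta\theta\,\tb\big(\bar\lambda+\tfrac i2\bar\sigma^m\pa_m\zeta\big)\\
&-i\tb\tb\,\theta\big(\lambda+\tfrac i2\sigma^m\pa_m\bar\zeta\big)
+\tfrac12\theta\theta\tb\tb\big(D+\tfrac12\Box C\big).
\end{split}
\label{general}
\ee
Up to total derivatives, with $v_{mn}=\pa_mv_n-\pa_nv_m$,
\begin{align}
[\cV^2]_D&=\tfrac12C\Box C+CD-\tfrac12v^mv_m+2|F|^2
-i\bar\zeta\bar\sigma^m\pa_m\zeta-(\zeta\lambda+\hc),\\
\tfrac14[WW]_F+\hc&=-\tfrac14v^{mn}v_{mn}+\tfrac12D^2
-i\lambda\sigma^m\pa_m\bar\lambda .
\end{align}
We normalize the components of the CDSS by
\be
\Sigma=-i\tb\bar\xi(y)-\theta\sigma^m\tb\,X_m(y)
+i\theta\theta\,\tb\bar\rho(y),\qquad X_m=\tfrac12(R_m+iJ_m),
\ee
with $R_m$ and $J_m$ real. From $\Sigma^2=-\frac12\tb\tb\,\hp\hp$ we get
$[\hp\,h\,\hp]_F=X^mhX_m+2\bar\xi h\bar\rho$. Expanding $y$ about $x$ adds
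to $\Sigma$ the terms
\be
-\tfrac12\tb\tb\,\theta\sigma^m\pa_m\bar\xi
+\tfrac i2\theta\theta\tb\tb\,\pa^mX_m .
\ee
Comparison with (\ref{general}), with $V$ in Wess--Zumino gauge, gives
\[
\begin{array}{c|cccccc}
&C&\zeta&F&v_m&\lambda&D\\\hline
V&0&0&0&Z_m&\lambda&D\\
Y&0&\xi&0&R_m&\rho-i\sigma^m\pa_m\bar\xi&-\pa^mJ_m\\
\Phi+\bar\Phi&C&\psi&F&\pa_mG&0&0
\end{array}
\]
where $G$ is the Goldstone field. Collect the first two rows in the columns
\be
{\bf v}_m=\binom{Z_m}{R_m},\qquad
\boldsymbol\lambda=\binom{\lambda}{\rho-i\sigma^m\pa_m\bar\xi},\qquad
{\bf D}=\binom{D}{-\pa^mJ_m},
\ee
and from now on let $\zeta=\psi+b\xi$. Then (\ref{super}) is the sum of
\be
\cL_{\rm Fermi}=-i\boldsymbol\lambda^TB\sigma^m\pa_m\bar{\boldsymbol\lambda}
-iz\,\bar\zeta\bar\sigma^m\pa_m\zeta
-\big(z\,\zeta\,n^T\boldsymbol\lambda+2\,\xi h\rho+\hc\big)
\label{Fermi}
\ee
and
\be
\begin{split}
\cL_{\rm Bose}={}&-\tfrac14{\bf v}_{mn}^TB\,{\bf v}^{mn}
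+\tfrac12{\bf D}^TB\,{\bf D}-\tfrac12R^mhR_m+\tfrac12J^mhJ_m\\
&+z\Big[\tfrac12C\Box C+C\,n^T{\bf D}
-\tfrac12(n^T{\bf v}_m+\pa_mG)^2+2|F|^2\Big].
\end{split}
\label{Bose}
\ee

\subsection{Comparison with E7 and E8, and uniqueness}

At rest $\bar{\boldsymbol\lambda}$ is the column
$L=(\bar\lambda,\bar\rho+E\xi)^T$, and (\ref{Fermi}) is
\be
E\,L^\dagger BL+zE|\zeta|^2
-\big(z\,\zeta^\dagger n^TL+2h\,\xi^\dagger\bar\rho+\hc\big).
\label{rest}
\ee
When this is expanded, the terms $E\psi^\dagger\xi$ cancel, and we get
(\ref{H}) with
\be
c=0,\quad d=-zb^2,\quad k_1=k_2,\quad u=zn,\quad
w=\binom{zab}{zb^2+2\mu},\quad k=\binom{-k_6}{2\gamma-k_2}.
\ee
By (\ref{dict}) and (\ref{abs}), this is exactly the family (\ref{locus}).
As a check, the constraints (\ref{second}) of E8 also give $k_7=-k_6$ and
$k_1=k_2$ when $m_4=m_5=0$.

For $k_6=0$, the terms in (\ref{Fermi}) and (\ref{Bose}) are those listed
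in subsection 3.2 of E7, without the gauge fixing. We have not traced the
normalizations of the individual fields in E7. However, SUSY leaves no
freedom in the bosonic coefficients, as we now show.

Suppose that two gauge invariant quadratic actions, both invariant under
(\ref{susy}), have the same fermionic part. Their difference is
$\frac12(\beta,\beta)$, where $\beta$ stands for all the bosons and
$(\ ,\ )$ is a symmetric bilinear form. Invariance says that
$(\beta,\delta\beta)=0$ for every $\beta$ and every configuration of the
fermions. Take the fermions to be a second variation $\delta'$ of another
bosonic configuration $\beta'$, and antisymmetrize in $\delta$ and
$\delta'$. By Lemma \ref{ordinary} and gauge invariance, we get
$(\beta,\pa_m\beta')=0$ for all $\beta$ and $\beta'$. So the kernel of the
form vanishes at every nonzero momentum, and the two actions are equal.
This proves the first sentence of Theorem \ref{T3}.

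\section{The Bosons: Proof of the Rest of Theorem \ref{T3}}

\subsection{The three spin sectors}

Since $a\ne0$ we can choose the unitary gauge $G=0$. The field $F$ is
auxiliary and decouples, so we drop it. We now complete the squares in each
sector, at rest and for $E>0$.

\begin{enumerate}
\item {\bf Spin $\frac12$.} Put $\bar\rho=L_2-E\xi$ in (\ref{rest}). The
result is
\be
zE\,\Big|\zeta-\frac{n^TL}{E}\Big|^2+4hE\,\Big|\xi-\frac{L_2}{2E}\Big|^2
+\frac1E\,L^\dagger TL .
\label{half}
\ee
The change of variables has determinant one, so $\cD=4z\,h\det T$.

\item {\bf Spin $1$.} For each spatial direction $j$, the Hermitian form
belonging to $2\cL_{\rm Bose}$ is
\be
h\,|J_j|^2+{\bf v}_j^\dagger T\,{\bf v}_j .
\label{one}
\ee
Its determinant is $h\det T$.

\item {\bf Spin $0$.} The fields are $Z_0,R_0,C,D,J_0$. Here
${\bf D}=(D,-iEJ_0)^T$, so the term $-h|J_0|^2$ equals
$-h\,|e^T{\bf D}|^2/s$. The form is
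\be
z\,|n^T{\bf v}_0|^2+zs\,\Big|C+\frac{n^T{\bf D}}{s}\Big|^2+h\,|R_0|^2
+\frac1s\,{\bf D}^\dagger T\,{\bf D}.
\label{zero}
\ee
The Jacobian has squared modulus $a^2s$, so the determinant is
$z^2a^2\,h\det T$.
\end{enumerate}
This proves part (a).

By Sylvester's law of inertia, (\ref{half}), (\ref{one}) and (\ref{zero})
show that for every $E>0$ the number $\nu(E)$ in each sector is a constant
plus the number of positive eigenvalues of $h(s)\oplus T(s)$. All three
kinetic matrices are nonsingular at $E=0$, so $\nu(0)$ is the limit from
$E>0$. Therefore $\nu(\infty)-\nu(0)$ is the same in the three sectors. By
(a), so is the degree of the determinant. Lemma \ref{count} now gives part
(b).

\subsection{The two healthy families}

By (b) it is enough to examine spin $1$. That sector is healthy exactly
when the two blocks $h$ and $T$ are. Since $n$ and $e$ are independent, the
eigenvalues of $T(0)=-z\,nn^T-\mu\,ee^T$ have the signs of $-z$ and $-\mu$.
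Also
\be
\det T=(\det B-\gamma k_4)s^2
-\big[k_4\mu+z\big((k_2-\gamma)a^2-2k_6ab+k_4b^2\big)\big]s+za^2\mu .
\label{detT}
\ee
We want $h\det T$ to have degree two.

If $\gamma=0$, then $h$ is constant and $\det T$ must have degree two.
Lemma \ref{count} for $T$ requires $\nu(0)=0$ and $\nu(\infty)=2$. This
holds exactly when $z>0$, $\mu>0$ and $B$ is positive definite. That is
case (I), and (\ref{detT}) gives (\ref{massI}).

If $\gamma\ne0$, then $h$ is healthy exactly when $\gamma>0>\mu$, and
$\det T$ must have degree one. Since $\mu<0$, the matrix $T$ has
$\nu(0)\ge1$. So Lemma \ref{count} requires $\nu(0)=1$, which means $z>0$,
and it requires that $T$ be positive definite for large $s$. The entry
$T_{11}=k_4s-za^2$ then gives $k_4>0$. The $s^2$ term in (\ref{detT})
vanishes for $\gamma=\det B/k_4$, so $\gamma>0$ says that $B$ is positive
definite. With this value of $\gamma$,
\be
\det T=-k_4(\mu+zb'^2)\,s+za^2\mu ,
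\ee
which is positive for large $s$ exactly when $\mu<-zb'^2$. So (II) is
necessary. Conversely, $z>0$, positive definite $B$ and (II) give
$\gamma>0>\mu$, and they give $\nu(0)=1$ and $\nu(\infty)=2$ for $T$. So
both blocks are healthy. The roots of $h$ and $\det T$ are (\ref{massII}).

In a healthy sector the rank of each residue is the multiplicity of the
root. So each root gives one vector, one Dirac fermion and one real scalar.
This completes the proof of Theorem \ref{T3}.\qed

\section{Further Discussion}

\subsection{Other counterterms cannot split the masses}

The equality of the masses does not depend on the particular action
(\ref{super}), or on the couplings being real. Take any quadratic action
for these fields that is Poincar\'e invariant, gauge invariant and
invariant under (\ref{susy}). By Lemma \ref{ordinary}, the usual argument
\cite{WB} applies to it. The supercharges act on the plane wave solutions
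at rest, modulo gauge transformations, and the square of
$Q_1+\bar Q_{\dot1}$ is a nonzero constant times $E$. For $E\ne0$ this
operator is therefore an isomorphism between the bosonic and the fermionic
solutions. So their numbers agree at every nonzero mass.

\subsection{The price of removing the ghosts}

By Theorem \ref{T2}(b), a healthy action with higher derivatives cannot
have normal form in the original variables. The propagators of Theorem
\ref{T1}(b) take that form after the change of fields (\ref{shift}) and a
constant diagonalization. In the original variables they have polynomial
contact terms, as the propagator of a massive vector does. These terms add
no states, but they make the power counting worse. E7 already expected
non-renormalizable terms from its tuning of the free CDSS. We have not
examined whether loop corrections preserve (\ref{rule}), nor the one loop
mixing with the photon and Higgs multiplets mentioned in \cite{E5}.

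\section{Conclusion}

The tachyons can be removed from the whole quadratic ZX action,
consistently with SUSY and without leaving any ghosts. The single equation
(\ref{rule}), with the inequalities of Theorem \ref{T1}, does this for the
fermions, and in the supersymmetric action it does the same for the bosons.
Neither counterterms nor equal masses are needed. The five constraints of
E8 instead make three roots of the determinant coincide, and at least one
of the three particles has negative norm.

The same calculation is unfavourable to the original purpose of the XM. The
exotic terms in the transformations of the ZX sector amount to ordinary
SUSY acting on a complex linear superfield. At tree level the $Z$ boson
therefore has exactly the mass of a Dirac fermion and of a real scalar, and
any splitting must come from somewhere other than the quadratic ZX action.

\end{document}
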